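\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\numberwithin{equation}{section}
\numberwithin{definition}{section}
\numberwithin{lemma}{section}

\begin{document}

\title{Congruent Neighbors in Tilings of Space by Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study tilings of three-dimensional space by cubes of arbitrary real sizes.
Brooks, Smith, Stone and Tutte showed that a box cannot be cut into pairwise
incongruent cubes, and Dawson showed that space cannot be tiled by pairwise
incongruent cubes of integer sizes. We prove that space has no locally finite
tiling by pairwise incongruent cubes, whatever their sizes and orientations.
This follows from a finite inequality: in any packing of $n$ parallel cubes, at
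least $cn$ cubes either have a congruent neighbor or meet the boundary of the
union, where $c>0$ is an absolute constant. The inequality also shows that a
dense packing of pairwise incongruent parallel cubes has uncountably many
accumulation points. The proof rests on a double count of the \emph{medians} of
the faces.
\end{abstract}

\section{Introduction}
\subsection{Perfect tilings}

A \emph{packing} of cubes in $\mathbb{R}^d$ is a family of closed cubes with
disjoint interiors. It is a \emph{tiling} of its union. It is \emph{locally
finite} if each bounded set meets only finitely many of the cubes. The
\emph{size} $s(Q)$ of a cube $Q$ is the length of its edges, and a tiling with
more than one cube is called \emph{perfect} if all the sizes are different.
Cubes are \emph{parallel} if they have the same edge directions. For parallel
cubes we take these directions as the coordinate axes, and the projection of a
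set to the axis $e$ is called its \emph{$e$-range}.

Perfect tilings are plentiful in the plane. Sprague~\cite{sprague} and Brooks,
Smith, Stone and Tutte~\cite{bsst} found finite perfect tilings of a square, and
Henle and Henle~\cite{henle} tiled the plane with exactly one square of each
integer size. In space, a rectangular box has no finite perfect
tiling~\cite{bsst,littlewood}. To describe where the repeated sizes occur, we use
the following notions.

\begin{definition}
Two cubes of a packing in $\mathbb{R}^d$ are neighbors if their intersection has
dimension $d-1$. Two parallel neighbors are twins if they have the same
$e$-range for some axis $e$. A cube is twinned if it has a twin, and exposed if
it meets the boundary of the union of the packing.
\end{definition}

Twins are congruent. Conversely, two congruent parallel neighbors standing on
the same side of a common face plane are twins.

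\subsection{Problem and main results}

Dawson~\cite{dawson} proved that, for $d\geq3$, every tiling of $\mathbb{R}^d$ by
cubes of integer sizes contains two neighbors of the same size (we quote the
result as stated in~\cite{fuhrer}). Such a tiling is locally finite and has a
smallest cube. With real sizes there need not be a smallest cube, and the cubes
may shrink to zero at infinity. This leaves the following problem.

\medskip
{\it Does $\mathbb{R}^3$ have a locally finite perfect tiling by cubes? If not,
can a perfect tiling be obtained by allowing a few accumulation points?}
\medskip

Both answers are negative. They follow from an inequality for finite packings,
which is our main result.

\begin{theorem}
There is an absolute constant $c>0$ such that in every packing of $n$ parallel
cubes in $\mathbb{R}^3$, at least $cn$ cubes are twinned or exposed.
\label{thm:main}
\end{theorem}

A point of $\mathbb{R}^3\cup\{\infty\}$ is an \emph{accumulation point} of a
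packing if each of its neighborhoods meets infinitely many cubes.

\begin{theorem}
Let $c$ be the constant of Theorem~\ref{thm:main}.
\begin{itemize}
\item[(1)] Every locally finite tiling of $\mathbb{R}^3$ by cubes, parallel or
not, contains infinitely many twinned cubes. The same holds for locally finite
tilings of $\mathbb{R}^d$, $d\geq4$, by parallel cubes. In particular, none of
these tilings is perfect.
\item[(2)] If a packing of parallel cubes has dense union in $\mathbb{R}^3$ and
only finitely many twinned cubes, then it has no isolated accumulation point,
and it has uncountably many accumulation points.
\item[(3)] If a rectangular box in $\mathbb{R}^3$ is tiled by $n$ cubes, then at
least $cn-8$ of them are twinned. Hence there are at most $(1-c/2)n+4$ different
sizes.
\end{itemize}
\label{thm:tilings}
\end{theorem}

Nothing is assumed about the sizes or their ratios. The constant that our proof
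gives is very small, and we do not try to optimize it. All three parts of
Theorem~\ref{thm:tilings} fail in the plane. For part (2), a planar
counterexample is the spiral of squares whose sizes are the powers of the golden
ratio, which accumulates only at its center and at infinity.

One cannot replace twins by pairs of cubes with a whole face in common. The
Rogers filling is a periodic tiling of $\mathbb{R}^3$ by cubes of two sizes
without any such pair; see B\"olcskei~\cite{bolcskei} and F\"uhrer~\cite{fuhrer}.
Half of its cubes are small, and no two of these touch. So
Theorem~\ref{thm:main} cannot hold with $c>1/2$. In higher dimensions we obtain
Theorem~\ref{thm:tilings}(1) by taking sections. Sections do not preserve
proportions, and we leave the following statement open.

\begin{conjecture}
Theorem~\ref{thm:main} holds in $\mathbb{R}^d$ for every $d\geq4$, with a
constant depending only on $d$.
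\end{conjecture}

The closest earlier results that we know are Dawson's theorem and the theorem on
boxes. Each of them produces one pair of congruent cubes. The proof for
boxes~\cite{bsst,littlewood} passes repeatedly from a face to the smallest cube
standing on it. We use a version of this step, but we count all the places where
it applies instead of following one descending chain. For cubes of a single
size, Perron~\cite{perron} proved Keller's conjecture for $d\leq6$: a tiling by
translates of a cube contains two cubes with a whole facet in common.

Similar questions have been studied for equilateral triangles.
Scherer~\cite{scherer} showed that a perfect tiling of the plane by such
triangles has no smallest tile. Richter and Wirth~\cite{rw} and Pach and
Tardos~\cite{pt} showed that its sizes cannot be bounded away from zero, and they
raised the locally finite problem for triangles. These proofs use the fact that
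at most one of the two sides at a corner of a tile can be overhung by a
neighbor. Our count starts from the same fact.

\section{Outline of the proof}
\label{sec:outline}

Fix a finite packing of parallel cubes in $\mathbb{R}^3$. Let $F$ be a face of an
unexposed cube $Q$. A \emph{square on $F$} is a face of a neighbor of $Q$ that
overlaps $F$ in positive area. These squares cover $F$, and they may extend
beyond it.

A plane perpendicular to an axis is \emph{generic} if it contains no face of any
cube. A \emph{chord} of $F$ is a segment cut from $F$ by a generic plane, and its
\emph{row} consists of the squares on $F$ that meet it in a segment. An end of
the chord is \emph{open} if the square of the row at that end extends beyond it
along the line of the chord. Otherwise the end is \emph{closed}. A chord is
called open if both ends are open, and closed if both ends are closed.

A generic section of $Q$ is bounded by four chords. At each corner at most one of
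the two ends is open, since otherwise two neighbors of $Q$ would overlap. Call a
corner a \emph{cross} if both ends there are closed. Counting the closed ends in
the section gives
\begin{equation}
\#\{\text{closed chords}\}-\#\{\text{open chords}\}=\#\{\text{crosses}\}.
\label{eq:balance}
\end{equation}

Choose $\epsilon>0$ so small that the distance from the center of a cube to a
face plane of any cube never lies in $(0,\epsilon]$. The six sections of $Q$ at
distance $\epsilon$ from its center are its \emph{median sections}, and their
chords are its \emph{medians}. Each face has two medians in each of its two
directions.

\begin{definition}
Let $S$ and $F$ be overlapping faces of two neighbors. We say that $S$ is perched
on $F$ in the direction $e$, where $e$ is an axis parallel to $F$, if
$S\subset F$ and the $e$-range of $S$ lies in the interior of the $e$-range of
$F$. We say that $S$ and $F$ are flush if one contains the other and they have a
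common corner.
\end{definition}

Let $\mu$ be a closed median of a face $F$ of side $w$, and suppose that no cube
of its row is twinned or exposed. Then the row has at least two squares, and
consecutive squares have different sides. We \emph{select} once and for all a
smallest square $S$ of the row. Its side is less than $w/2$. If $e$ is the
direction of $F$ perpendicular to $\mu$, the $e$-range of $S$ contains the
midpoint of that of $F$. So $S$ is perched on $F$ in the direction $e$, and the
two medians of $S$ parallel to $e$ are open. Each median is displaced from the
center of its face by $+\epsilon$ or $-\epsilon$ in one coordinate. We let
$\varphi(\mu)$ be the median of $S$ that is parallel to $e$ and has the same sign
as $\mu$.

\begin{definition}
A cube is good if it is neither twinned nor exposed, its median sections have no
crosses, and each of its open medians is a value of $\varphi$. Otherwise it is
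bad.
\end{definition}

The definition has the following immediate consequence.
\begin{itemize}
\item[(G)] If a face $S$ of a good cube has an open median parallel to $e$, then
$S$ is perched on a face $F$ in the direction $e$. Whenever a face $S$ of a good
cube is so perched, both medians of $F$ perpendicular to $e$ are closed, and $S$
is selected for both. In particular, no other face of a good cube is perched on
$F$ in the direction $e$.
\end{itemize}

By~\eqref{eq:balance} there are at least as many closed medians as open ones,
while $\varphi$ nearly gives the reverse inequality. Comparing the two, we obtain
the first lemma.

\begin{lemma}
If $b$ cubes are twinned or exposed, then at most $105b$ cubes are bad.
\label{lemma:count}
\end{lemma}

It remains to find a bad cube near every cube. For distinct cubes we draw an
\emph{arrow} $Q\to Q'$ in each of three cases: the cubes meet and
$s(Q')\leq s(Q)$; the cubes have a common vertex; or a face of $Q$ is selected
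for a median of $Q'$.

\begin{lemma}
At most $106$ arrows end at any one cube.
\label{lemma:arrows}
\end{lemma}

A cube is \emph{$k$-deep} if all cubes reached from it by at most $k$ arrows,
including itself, are good. In Lemmas~\ref{lemma:center}--\ref{lemma:nodeep} the
word \emph{deep} means $k$-deep for a sufficiently large absolute constant $k$,
which increases from one statement to the next. Their proofs pass from a cube
only to a cube that meets it and is no larger, to a cube sharing a vertex with
it, or to a cube on which it is perched. By (G), all these moves are arrows. Each
proof makes a bounded number of successive moves, so the statements already
proved apply to the cubes that it reaches.

The next lemma describes the faces of a deep cube.

\begin{lemma}
Let $F$ be a face of a deep cube of size $w$.
\begin{itemize}
\item[(1)] The center of $F$ is an interior point of a square $P$ on $F$. Either
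$F$ is perched on $P$, or $F$ and $P$ are flush.
\item[(2)] If $F$ and $P$ are flush, then the square at any closed end of a
median of $F$ is either $P$ or perched on $F$.
\item[(3)] If a square $S$ of side $r$ is perched on $F$ in the direction $e$,
then $r<w/2$, and the row of each median perpendicular to $e$ consists of $S$ and
$P$. The square $P$ has side $w-r$ and is flush with $F$.
\end{itemize}
\label{lemma:center}
\end{lemma}

The first alternative in (1) turns out to be impossible.

\begin{lemma}
No face of a deep cube is perched.
\label{lemma:noperch}
\end{lemma}

Thus each face $F$ of a deep cube is flush with the square $P$ covering its
center. We call the cube of $P$ the \emph{partner} at $F$, and the common corner
the \emph{anchor} of $F$. The anchor is unique, because the two cubes are not
twins. The six partners are placed like the six neighbors of a small cube in the
Rogers filling (compare~\cite{bolcskei,fuhrer}), although their sizes may vary.

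\begin{lemma}
Each edge of a deep cube $R$ contains the anchor of exactly one of its two faces,
and opposite faces have antipodal anchors. Given one partner $A_1$, we can scale
and choose coordinates so that $R=[0,1]^3$ and the partners are
\begin{align*}
A_1&=[1,1+a_1]\times[0,a_1]\times[0,a_1],\\
A_2&=[1-a_2,1]\times[1,1+a_2]\times[0,a_2],\\
A_3&=[1-a_3,1]\times[1-a_3,1]\times[1,1+a_3],\\
A_4&=[-a_4,0]\times[1-a_4,1]\times[1-a_4,1],\\
A_5&=[0,a_5]\times[-a_5,0]\times[1-a_5,1],\\
A_6&=[0,a_6]\times[0,a_6]\times[-a_6,0].
\end{align*}
The isometry $(x,y,z)\mapsto(1-z,x,y)$ permutes these six positions cyclically.
\label{lemma:six}
\end{lemma}

From this arrangement we first get a bound on the sizes and then a
contradiction.

\begin{lemma}
Every partner of a deep cube $R$ has size less than $2s(R)$.
\label{lemma:ratio}
\end{lemma}

\begin{lemma}
There are no deep cubes. That is, there is an absolute constant $L$ such that no
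cube is $L$-deep.
\label{lemma:nodeep}
\end{lemma}

Two further lemmas are needed to pass from finite packings to tilings. The first
deals with cubes that are not parallel.

\begin{lemma}
In a locally finite packing of cubes in $\mathbb{R}^3$, let $\Omega$ be the union
of the cubes parallel to a given one. If $\Omega$ lies in the interior of the
union of the packing, then $\partial\Omega$ is a union of disjoint planes,
possibly empty.
\label{lemma:planes}
\end{lemma}

The second provides finite subpackings with few exposed cubes. Let $\|\cdot\|$ be
the maximum norm. For a packing of parallel cubes in $\mathbb{R}^3$, let
$m(\rho)$ be the number of cubes meeting $\{\|x\|=\rho\}$, and let $N(\rho)$ be
the number of cubes meeting the closed shell between the radii $1$ and $\rho$.

\begin{lemma}
If $N(\rho)$ is finite for $\rho>1$ and tends to infinity as $\rho\to\infty$,
then $\liminf_{\rho\to\infty}m(\rho)/N(\rho)=0$. The same holds with $\rho<1$ and
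$\rho\to0$.
\label{lemma:shell}
\end{lemma}

We now deduce the theorems from these lemmas.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}.~~}
By Lemma~\ref{lemma:nodeep}, a bad cube can be reached from every cube by at most
$L$ arrows. Lemmas~\ref{lemma:count} and~\ref{lemma:arrows} give
$$
n\leq105b\,(1+106+\dots+106^L).\qquad\square
$$

\noindent{\bf Proof of Theorem~\ref{thm:tilings}.~~}
(1) Let $d=3$. By Lemma~\ref{lemma:planes}, some parallel cubes of the tiling
fill a region $K$ that is $\mathbb{R}^3$, a half-space or a slab. Define $m$ and
$N$ for these cubes. Since $K$ is unbounded, $N(\rho)\to\infty$ as
$\rho\to\infty$. Take the cubes counted by $N(\rho)$. On the outer side of each
boundary plane of $K$ add one parallel cube, larger than all of them, that covers
the part of the shell on that side. The shell is now covered, so an original cube
can be exposed only if it meets the boundary of the shell. By
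Theorem~\ref{thm:main}, at least
\begin{equation}
cN(\rho)-m(\rho)-m(1)-2
\label{eq:shell}
\end{equation}
original cubes are twinned, and their twins are original cubes. This number is
unbounded by Lemma~\ref{lemma:shell}.

For $d\geq4$, fix the last $d-3$ coordinates at values that are not ends of
ranges of cubes. The section is a locally finite tiling of $\mathbb{R}^3$, and
twins in the section come from twins in $\mathbb{R}^d$.

(2) Suppose that $p$ is an isolated accumulation point. After a similarity,
either $p=0$ and it is the only accumulation point with $\|x\|\leq1$, or
$p=\infty$ and it is the only one with $\|x\|\geq1$. Each shell between $p$ and
the radius $1$ meets finitely many cubes, and by density it is covered by them.
Also $N(\rho)\to\infty$ as the shells grow toward $p$. So~\eqref{eq:shell} and
Lemma~\ref{lemma:shell} give infinitely many twinned cubes, a contradiction. The
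set of accumulation points is compact and contains $\infty$. Having no isolated
point, it is uncountable.

(3) Let the box be $[0,\alpha]\times[0,\beta]\times[0,\gamma]$. Its exterior is
tiled by the four octants
\begin{gather*}
\{x\geq\alpha,\ y\geq0,\ z\leq\gamma\},\qquad
\{x\leq\alpha,\ y\geq\beta,\ z\geq0\},\\
\{x\geq0,\ y\leq\beta,\ z\geq\gamma\},\qquad
\{x\geq\alpha,\ y\geq\beta,\ z\geq\gamma\}
\end{gather*}
and their reflections in the center of the box. Put a very large cube in the
corner of each octant. Then no cube in the box is exposed. By
Lemma~\ref{lemma:planes} all cubes are parallel to the box, because a bounded set
contains no plane. Theorem~\ref{thm:main} gives at least $cn-8$ twinned cubes in
the box, and their twins lie in the box. Each size taken by these cubes is taken
by at least two of them, which gives the bound on the number of sizes. $\square$

\section{Counting medians and arrows (Lemmas~\ref{lemma:count} and~\ref{lemma:arrows})}

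Both proofs use the fact that a cube $Q$ meets at most $26$ other cubes of size
at least $s(Q)$. Indeed, each of them contains a parallel cube of size $s(Q)$
that meets $Q$, and all these lie in the cube of size $3s(Q)$ concentric with
$Q$.

\subsection{Proof of Lemma~\ref{lemma:count}}

Let $C$ and $O$ be the numbers of closed and open medians of unexposed cubes, and
let $X$ be the number of crosses in their median sections.
By~\eqref{eq:balance}, $X=C-O$.

Let $D$ be the number of closed medians at which $\varphi$ is undefined. A cube
can occur in the row of a closed median only if that median belongs to a neighbor
at least as large. So it occurs in at most $26\cdot4$ such rows, and
$D\leq104b$.

The map $\varphi$ is injective. Indeed, $\varphi(\mu)$ determines $S$, the face
$F$ containing $S$, the direction $e$ and the sign, and these determine $\mu$.
Hence exactly $O-(C-D)=D-X$ open medians are not values of $\varphi$. The number
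of bad cubes is at most $b+X+(D-X)\leq105b$. $\square$

\subsection{Proof of Lemma~\ref{lemma:arrows}}

At most $26$ arrows of the first kind end at $Q'$. Each of the $8$ vertices of
$Q'$ is a vertex of at most $7$ other cubes. Finally, $Q'$ has $24$ medians, each
with at most one selected square. The total is at most $26+56+24=106$. $\square$

\section{Faces of a deep cube (Lemmas~\ref{lemma:center} and~\ref{lemma:noperch})}

\subsection{Proof of Lemma~\ref{lemma:center}}

If $F$ is perched, there is only one square on $F$. Then (1) holds, and (2) and
(3) are vacuous. So assume that $F=[0,w]^2$ is not perched. By (G) it has no open
median.

Let $\mu$ be a closed median, and let $e$ be the perpendicular direction. The
cubes of its row are good, so a square $S$ of side $r<w/2$ is selected for it. By
(G) the parallel median is also closed, and $S$ is selected for it too. Any other
square of either row is not perched in the direction $e$. Its $e$-range therefore
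contains $w/2$ and one of $0$ and $w$, so its side is at least $w/2$. Hence each
row has exactly one other square, of side $w-r>w/2$. It is the same square in
both rows, since two such squares would belong to twins. In particular, the
center of $F$ is interior to it. We call it the \emph{long square} of these
medians.

Next let $\mu$ have exactly one closed end, and call the square at that end its
long square. By (G) this square is not perched in the direction perpendicular to
$\mu$. So either its side exceeds $w/2$, or it is one of the four quarters of
$F$.

We exclude the second case. Suppose that $S=[0,w/2]^2$ is a square on $F$. Then
$F$ has no closed median, and by (G) no square is perched on $F$. Let $S_1$ and
$S_2$ be the squares containing $(w/2+\epsilon,w/2-\epsilon)$ and
$(w/2-\epsilon,w/2+\epsilon)$. Both are adjacent to $S$, so neither has side
$w/2$. If $S_1$ contained $(w/2+\epsilon,w/2+\epsilon)$, then $S_2$ and $S_1$
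would meet at the midpoint of the median $y=w/2+\epsilon$. The long square of
that median would be one of them and would have side $w/2$, which is impossible.
The same argument applies to $S_2$. So both squares have a corner at the center
of $F$. As they are not perched, both are larger than $S$. Their cubes therefore
cover two adjacent faces of the cube of $S$, and both end at the edge between
these faces. This is a cross in a median section of a good cube, a
contradiction.

Thus all four long squares have side greater than $w/2$. The long squares of two
perpendicular medians both contain the point where the medians meet. Hence all
four are one square $P$, and the center of $F$ is interior to it. In each
direction the ranges of $P$ and $F$ have the same left end or the same right end,
so $P$ and $F$ are flush. This proves (1). Statements (2) and (3) follow from (G)
and the above description of the rows. $\square$

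\subsection{Proof of Lemma~\ref{lemma:noperch}}

Suppose that a face of $R$ is perched on a face $F$ of $Q$, and let $R'$ be the
cube covering the center of $F$. We call $(Q,R,R')$ a \emph{configuration}. By
Lemma~\ref{lemma:center}(3) we can choose coordinates in which
\begin{gather*}
Q=[0,w]\times[0,w]\times[-w,0],\\
R=[0,r]\times[h,h+r]\times[0,r],\qquad
R'=[r,w]\times[0,r']\times[0,r'],
\end{gather*}
where $r'=w-r>r$ and $0<h<w/2<h+r<w$. The first three steps below hold for every
configuration of deep cubes. The fourth combines them.

\subsubsection{Step 1: the cubes beside $R$}

Let $E$ be one of the faces of $R$ in the planes $x=r$, $y=h$ and $y=h+r$. Since
$Q$ continues beyond the lower edge of $E$, no square on $E$ reaches below $z=0$.
So the vertical medians of $E$ are closed at their lower ends. By
Lemma~\ref{lemma:center}(1) and (2), there is a cube standing on $z=0$ that
either is larger than $R$ and covers $E$, or is smaller than $R$ and has a face
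contained in $E$.

For the face $x=r$, the bottom of such a smaller cube would be perched on $F$ in
the direction $y$, contrary to the uniqueness in (G). So this face is covered by
a single cube, which must be $R'$. Hence
$$
h+r\leq r'=w-r.
$$
In view of this inequality, the same argument excludes a smaller cube at the face
$y=h+r$. That face is therefore covered by a cube $W$ of size $\omega>r$ standing
on $z=0$. If $h\geq r$, the same conclusion holds for the face $y=h$.

\subsubsection{Step 2: the equality $h+r=r'$}

Suppose that $h+r<r'$. Then the face $x=r$ of $R$ is perched on a face of $R'$ in
the direction $y$, and we have a configuration $(R',R,R'')$. The cube $R''$ has
size $r'-r>r$ and $z$-range $[r,r']$. By Step 1 it covers the top of $R$. Its
$y$-range is $[r,r']$ or $[0,r'-r]$. In the first case $h\geq r$. In the second
case $w/2<h+r\leq w-2r$, so $w>4r$ and $h>w/2-r>r$.

By Step 1, both faces $y=h$ and $y=h+r$ of $R$ are then covered by cubes that
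rise above $R$. The gap between them has width $r$, so $R''$ does not fit. Hence
$h+r=r'$.

\subsubsection{Step 3: the position of $W$}

We now have
$$
W=[\xi,\xi+\omega]\times[r',r'+\omega]\times[0,\omega],\qquad
\xi\leq0,\quad r\leq\xi+\omega.
$$
If $\xi+\omega=r$, the horizontal median sections of $R$ have a cross at
$(x,y)=(r,r')$. So $\xi+\omega>r$.

Suppose that $\xi=0$. If $\omega\leq2r$, the center of the bottom of $W$ lies in
$F$. This contradicts Lemma~\ref{lemma:center}(1), because neither of the
$y$-ranges $[r',r'+\omega]$ and $[0,w]$ contains the other. If $2r<\omega<w$, the
center of the face $y=r'$ of $W$ lies in a face of $R'$. This is again
impossible, because of the $x$-ranges $[0,\omega]$ and $[r,w]$. If $\omega=w$,
then $W$ and $Q$ are twins. We conclude that one of the following holds:
\begin{itemize}
\item[(a)] $\xi=0$ and $\omega>w$;
\item[(b)] $\xi<0$ and $\xi+\omega>r$.
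\end{itemize}
In both cases the bottom of $W$ is a square on $F$ that extends beyond $F$ in the
direction perpendicular to the one in which $R$ is perched.

\subsubsection{Step 4: the contradiction}

We first reduce case (b) to case (a). In case (b) the face $y=r'$ of $R$ is
perched on a face of $W$ in the direction $x$. This gives a configuration
$(W,R,T)$, where $T$ has $z$-range $[r,\omega]$. By Steps 1 and 2, $T$ covers the
top of $R$, and the $x$-ranges of $T$ and $R$ have a common end. The cube $R'$
prevents $T$ from passing $x=r$, so this is the common end. The role of $W$ in
the new configuration is therefore played by $R'$. Since the $z$-ranges of $R'$
and $R$ both begin at $0$, the new configuration is in case (a).

So we may assume case (a). The face $y=r'$ of $R'$ has $x$-range $[r,w]$, and it
is perched on a face of $W$ in the direction $x$. In the configuration
$(W,R',W')$, the cube $W'$ has $z$-range $[r',\omega]$, and its $x$-range is
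$[0,\omega-r']$ or $[r',\omega]$. By Step 2 the second possibility would give
$r'=r$, and the first gives $\omega-r'=w$. Hence
$$
W'=[0,w]\times[r'-w,r']\times[r',r'+w].
$$
Consider the face $G=\{r\}\times[0,r']\times[0,r']$ of $R'$. The cube $Q$
continues past its lower edge, and $W'$ continues past its upper edge. So every
square on $G$ has its $z$-range in $[0,r']$. In particular the vertical medians
of $G$ are closed, and their selected square is perched on $G$ in the direction
$y$. Step 3, applied to this configuration, gives a square on $G$ that extends
beyond $G$ in the direction $z$. This is a contradiction. $\square$

\section{Partners of a deep cube (Lemmas~\ref{lemma:six}, \ref{lemma:ratio} and~\ref{lemma:nodeep})}

We use Lemmas~\ref{lemma:center} and~\ref{lemma:noperch} in the following form.
\begin{itemize}
\item[(C)] If the center of a face of a deep cube lies in a square on that face,
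then it lies in the interior of the square, and the face and the square are
flush.
\end{itemize}

\subsection{Proof of Lemma~\ref{lemma:six}}

Let each face mark its two edges at the anchor. The partner meets all four
medians of the face, so a median is closed where it ends on a marked edge. As
there are no crosses, no edge is marked by both of its faces. There are twelve
marks and twelve edges, so each edge is marked exactly once.

In a median section, each side thus marks one of its ends, and each corner is
marked once. So the four marks run cyclically around the section. It follows that
opposite faces have antipodal anchors.

Choose coordinates so that $A_1$ is the partner at the face $x=1$, with anchor
$(1,0,0)$. This fixes the cyclic direction in the sections perpendicular to $y$
and to $z$. The two possible directions in the sections perpendicular to $x$ are
exchanged by swapping $y$ and $z$. For one of them, the anchors of the faces
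$x=1$, $y=1$, $z=1$, $x=0$, $y=0$, $z=0$ are
$$
(1,0,0),\quad(1,1,0),\quad(1,1,1),\quad(0,1,1),\quad(0,0,1),\quad(0,0,0).
$$
This gives the six positions and their symmetry. $\square$

\subsection{Proof of Lemma~\ref{lemma:ratio}}

We use the notation of Lemma~\ref{lemma:six}, with indices modulo $6$. No $a_i$
equals $2$, since the center of a face of $A_i$ would then be a vertex of $R$,
contrary to (C). We claim that
\begin{equation}
a_i>2\quad\Longrightarrow\quad a_{i+1}=a_i-1\quad\text{and}\quad a_{i+2}>2.
\label{eq:rule}
\end{equation}
By symmetry we may take $i=1$. In the plane $x=1$, with coordinates $(y,z)$, the
faces of $A_1$, $A_2$ and $A_3$ are
$$
[0,a_1]^2,\qquad[1,1+a_2]\times[0,a_2],\qquad[1-a_3,1]\times[1,1+a_3].
$$
The second is not perched on the first, so $a_2\geq a_1-1>a_1/2$. It therefore
contains the center of the first, and (C) gives $a_2=a_1-1$. If $a_3\leq2$, the
center of the third lies in the first. Then (C) gives $a_3=1$, so that $A_3$ and
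$R$ are twins. This proves~\eqref{eq:rule}.

Now suppose that $a_1>2$. Then $a_3,a_5>2$, and so $a_2,a_4,a_6>1$. If one of
these last three exceeded $2$, all six would, and~\eqref{eq:rule} would give
$a_{i+1}<a_i$ for every $i$. So we can write
$$
a_2=1+\delta,\qquad a_4=p,\qquad a_3=1+p,\qquad\text{with }0<\delta<1<p<2.
$$

The partner of $A_2$ at its face $x=1$ is $A_1$, with anchor $(1,a_1,0)$. By
Lemma~\ref{lemma:six}, the opposite face of $A_2$ has anchor
$(-\delta,1,1+\delta)$. Let $T$ be the partner there. It covers the center of
that face, so its size satisfies $t>(1+\delta)/2>\delta$. In the plane $y=1$,
with coordinates $(x,z)$, we have the four faces
\begin{align*}
F_2&=[-\delta,1]\times[0,1+\delta],&
F_T&=[-\delta-t,-\delta]\times[1+\delta-t,1+\delta],\\
F_3&=[-p,1]\times[1,2+p],&
F_4&=[-p,0]\times[1-p,1].
\end{align*}
The first two belong to $A_2$ and $T$, which lie in $y\geq1$. The last two belong
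to $A_3$ and $A_4$, which lie in $y\leq1$.

The $x$-ranges show that $F_2$ and $F_4$ are not flush, and the $z$-ranges show
that $F_T$ and $F_3$ are not flush. Nor are $F_T$ and $F_4$ flush, since this
would require both $t=p-\delta$ and $t=p+\delta$. We apply (C) three times.

The center $(-p/2,1-p/2)$ of $F_4$ is not in $F_2$, so $p>2\delta$. The center
$(-\delta-t/2,1+\delta-t/2)$ of $F_T$ is not in $F_3\cup F_4$, which contains
$[-p,0]\times[1-p,2+p]$. This forces $t/2>p-\delta$. Therefore
$$
t>2(p-\delta)>p>\delta+p/2.
$$
These inequalities place the center of $F_4$ in $F_T$, which contradicts (C).
$\square$

\subsection{Proof of Lemma~\ref{lemma:nodeep}}

Call $(X,Y)$ a \emph{nested pair} if $Y$ is a larger neighbor of $X$ and, in at
least one direction of their common face plane, the range of $X$ is contained in
that of $Y$. We prove two facts about nested pairs in which $X$ is deep, and then
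derive the lemma.

\subsubsection{Step 1: the inequality $s(Y)<2s(X)$}

If a face of $X$ is contained in a face of $Y$, then $Y$ is a partner of $X$, and
Lemma~\ref{lemma:ratio} applies. Otherwise choose coordinates $(y,z)$ in the
common plane so that the face of $X$ is $F=[0,s]^2$, the $z$-range of $Y$
contains $[0,s]$, and the $y$-range of $Y$ begins at some $t\in(0,s)$.

The partner $M$ at $F$ is different from $Y$ and does not overlap it. After
reflecting $z$ if necessary, its face is $[0,m]^2$ with $s/2<m\leq t$. The
partner of $M$ at this face is $X$, and the anchor is $(0,0)$. By
Lemma~\ref{lemma:six}, the anchor of the face $y=m$ of $M$ lies in the plane of
$F$. So the partner $M'$ at that face stands on the plane of $F$, on the same
side as $M$ and $Y$. Let $[m,m+m']$ be its $y$-range.

If $M'\neq Y$, then $m+m'\leq t$, because their $z$-ranges overlap. Then
$m'<s/2<m$, so the $z$-range of $M'$ lies in $[0,m]$, and a face of $M'$ is
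perched on $F$. This contradicts Lemma~\ref{lemma:noperch}. Hence $M'=Y$ and
$m=t$. Lemma~\ref{lemma:ratio}, applied to $M$, gives $s(Y)<2m<2s$.

\subsubsection{Step 2: the face of $X$ lies in the face of $Y$}

First, a deep cube has no closed chord. The row of such a chord would have at
least two squares, and the smallest would give a nested pair violating Step 1.
By~\eqref{eq:balance}, a deep cube has no open chord either.

Suppose that the face $F$ of $X$ does not lie in the face of $Y$, and keep the
notation of Step 1. Take a chord of $F$ parallel to the $y$-axis, at a height $z$
slightly greater than $m$. It is open at $y=s$, so it is closed at $y=0$. Apart
from the face of $Y$, the squares of its row thus fill exactly the interval
$[0,t]$. Each of their cubes forms a nested pair with $X$, so each has size
greater than $s/2$ by Step 1. Hence there is just one, and its $y$-range is
$[0,t]=[0,m]$. It is a twin of $M$, a contradiction.

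\subsubsection{Step 3: the contradiction}

Take a deep cube and one of its partners. Call the smaller of the two $R$ and the
larger $A_1$. Then $A_1$ is a partner of $R$, and in the notation of
Lemma~\ref{lemma:six} we have $a_1>1$. So $A_1$ and $A_2$ are neighbors across
the plane $x=1$. Their $z$-ranges are $[0,a_1]$ and $[0,a_2]$, and they are not
twins, so they form a nested pair in some order.

By Step 2, one of their faces contains the other. The $y$-ranges are $[0,a_1]$
and $[1,1+a_2]$, so $1+a_2\leq a_1$. But Step 1 gives $a_1<2$ and $a_1<2a_2$, and
hence $a_1<1+a_2$. This contradiction proves the lemma. $\square$

\section{Infinite packings (Lemmas~\ref{lemma:planes} and~\ref{lemma:shell})}

\subsection{Proof of Lemma~\ref{lemma:planes}}

Let $Z$ consist of the vertices of the cubes and the points where two
non-collinear edges meet. By local finiteness, $Z$ is closed and discrete. Near a
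point $q\in\partial\Omega\setminus Z$, the cubes containing $q$ fill space by
wedges of angle $\pi/2$ or $\pi$ around a common line. The cubes with angle
$\pi/2$ are parallel to each other. Hence $\Omega$ coincides with a half-space
near $q$.

Let $H$ be the boundary plane of this half-space. The points of $H\setminus Z$
near which $\partial\Omega$ coincides with $H$ form a nonempty set. By the
previous paragraph it is both open and closed in the connected set
$H\setminus Z$. So $H\subset\partial\Omega$. Since $\partial\Omega$ is a locally
finite union of polygons, it is the union of these planes. Two of them cannot
meet, as their common line would contain a point outside $Z$. $\square$

\subsection{Proof of Lemma~\ref{lemma:shell}}

We use a length--volume estimate of the kind known for circle and sphere
packings~\cite{rs,bc}, followed by De Giorgi's iteration. Suppose that
$m\geq\eta N$ for some $\eta>0$ at all radii sufficiently close to the limit
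$\infty$ or $0$. Take an interval $[\rho,2\rho]$ of such radii. Let $\rho_0$ be
its end nearer to $1$ and $\rho_\infty$ its other end, and put
$$
\rho_k=\rho_\infty+2^{-k}(\rho_0-\rho_\infty),\qquad N_k=N(\rho_k).
$$
Let $I_k$ be the interval between $\rho_k$ and $\rho_{k+1}$. At most $N_{k+1}$
cubes $Q$ meet $\{\|x\|\in I_k\}$. Each contains a cube of size
$\sigma(Q)=\min(s(Q),\rho)$ lying in $\{\|x\|\leq3\rho\}$, so
$\sum\sigma(Q)^3\leq(6\rho)^3$. The radii $t\in I_k$ for which $Q$ meets
$\{\|x\|=t\}$ form an interval of length at most $\sigma(Q)$. By H\"older's
inequality,
$$
\eta\,2^{-k-1}\rho\,N_k\leq\int_{I_k}m(t)\,dt\leq\sum\sigma(Q)
\leq6\rho\,N_{k+1}^{2/3}.
$$
The numbers $N_k$ are bounded by $N(\rho_\infty)<\infty$. So iteration gives
$$
\log N(\rho_0)\leq\sum_{k=0}^{\infty}\Big(\frac23\Big)^k
\log\frac{12\cdot2^k}{\eta}.
$$
The right side is finite and independent of $\rho$. This contradicts
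$N\to\infty$. $\square$

\begin{thebibliography}{99}

\bibitem{bc}
I.~Benjamini and N.~Curien.
On limits of graphs sphere packed in Euclidean space and applications.
\emph{European J. Combin.} 32 (2011), 975--984.

\bibitem{bolcskei}
A.~B\"olcskei.
Filling space with cubes of two sizes.
\emph{Publ. Math. Debrecen} 59 (2001), 317--326.

\bibitem{bsst}
R.~L. Brooks, C.~A.~B. Smith, A.~H. Stone and W.~T. Tutte.
The dissection of rectangles into squares.
\emph{Duke Math. J.} 7 (1940), 312--340.

\bibitem{dawson}
R.~J.~MacG. Dawson.
On filling space with different integer cubes.
\emph{J. Combin. Theory Ser. A} 36 (1984), 221--229.

\bibitem{fuhrer}
J.~F\"uhrer.
Filling space with hypercubes of two sizes -- the Pythagorean tiling in higher
dimensions.
\emph{Mathematika} 68 (2022), 827--839.

\bibitem{henle}
F.~V. Henle and J.~M. Henle.
Squaring the plane.
\emph{Amer. Math. Monthly} 115 (2008), 3--12.

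\bibitem{littlewood}
J.~E. Littlewood.
\emph{A Mathematician's Miscellany}.
Methuen, London, 1953.

\bibitem{pt}
J.~Pach and G.~Tardos.
Tiling the plane with equilateral triangles.
arXiv:1805.08840.

\bibitem{perron}
O.~Perron.
\"Uber l\"uckenlose Ausf\"ullung des $n$-dimensionalen Raumes durch kongruente
W\"urfel.
\emph{Math. Z.} 46 (1940), 1--26 and 161--180.

\bibitem{rw}
C.~Richter and M.~Wirth.
Tilings of convex sets by mutually incongruent equilateral triangles contain
arbitrarily small tiles.
arXiv:1711.08903.

\bibitem{rs}
B.~Rodin and D.~Sullivan.
The convergence of circle packings to the Riemann mapping.
\emph{J. Differential Geom.} 26 (1987), 349--360.

\bibitem{scherer}
K.~Scherer.
The impossibility of a tesselation of the plane into equilateral triangles whose
sidelengths are mutually different, one of them being minimal.
\emph{Elem. Math.} 38 (1983), 1--4.

\bibitem{sprague}
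R.~Sprague.
Beispiel einer Zerlegung des Quadrats in lauter verschiedene Quadrate.
\emph{Math. Z.} 45 (1939), 607--608.

\end{thebibliography}

\end{document}
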